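\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cz}{\mathbb C}
\newcommand{\Fz}{\mathbb F}
\newcommand{\Kz}{\mathbb K}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Tz}{\mathbb T}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}

\title{Rigidity and K-theory for C*-algebras of\\ Artin-Tits monoids of finite type}
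\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for C*-algebras of Artin-Tits monoids of finite type: such a monoid is determined, among all finitely generated Artin-Tits monoids, by the stable isomorphism class of its semigroup C*-algebra. Reducible and exceptional types are included, without any assumption on the Baum-Connes conjecture. We also compute the K-theory of the reduced C*-algebra of every braid group, with all its torsion. As an application, we show that reduced group C*-algebras distinguish the irreducible Artin-Tits groups in the four infinite families.
\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.25cm}

\section{Introduction}

A basic question about the C*-algebra $C^*_\lambda(P)$ generated by the left regular representation of a monoid $P$ is how much of $P$ it remembers. Artin-Tits monoids, whose C*-algebras were first studied by Crisp and Laca \cite{CL02,CL07}, are a natural test case. For right-angled ones, the question was answered by Eilers, Li and Ruiz \cite{ELR}, and the answer is that very little survives. If $P$ is finitely generated, irreducible, right-angled and different from $\Nz$, then $C^*_\lambda(P)$ only depends on an Euler characteristic.

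At the other end of the family are the monoids of finite type, among them the braid monoids. Their C*-algebras were analysed by Li, Omland and Spielberg \cite{LOS}; see also \cite{Li23}. If $P$ is irreducible with at least two generators, then $C^*_\lambda(P)$ is built from three pieces: the compact operators, a purely infinite simple algebra, and the reduced C*-algebra of the Artin-Tits group $G$. The K-theory of the last piece is computed in \cite{LOS} for the dihedral types, for the braid group $\Br_4$ on four strands, and for type $\ty B_3$. For the braid groups $\Br_n$ in general, it is given in \cite{ABGRW} modulo torsion. This leaves two problems, to classify the algebras $C^*_\lambda(P)$ and to determine the K-theory in the motivating example of braids. We solve both.

Our main result is that in finite type nothing is forgotten. If $P$ is of finite type, $P'$ is any finitely generated Artin-Tits monoid, and $C^*_\lambda(P)$ is stably isomorphic to $C^*_\lambda(P')$, then $P$ and $P'$ have the same Coxeter diagram (see Theorem~\ref{thm:main}). The corresponding statement for abstract groups of finite type is due to Paris \cite{Par}.

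There are two obstacles. Apart from $P=\Nz^r$, these algebras are not nuclear, and whenever $G$ satisfies the Baum-Connes conjecture with coefficients, they have the K-theory of $\Cz$ \cite{CEL,Li22}. Moreover, that conjecture is not available for types such as $\ty E_6$, $\ty E_7$ and $\ty E_8$, so that the K-groups of the three pieces are unknown there. We therefore compare two distinguished classes rather than K-groups. One is the class of a minimal projection, which also plays a role in \cite{ELR}. It turns out to count the reflections of full support in the Coxeter group. The other is the index of a generator of the centre of $C^*_\lambda(G)$. We extract two integers from the divisibility relations between these classes, and use the $\gamma$-element to show that a failure of the Baum-Connes conjecture could not affect them (see Proposition~\ref{prop:invariants}). Up to one family of coincidences, these integers determine an irreducible type. Reducible monoids are then handled by recovering the factors from the lattice of ideals (see Proposition~\ref{prop:factors}).

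For braid groups, we prove that for all $n\geq 2$,
$$
K_0(C^*_\lambda(\Br_n))\cong\Zz\oplus\bigoplus_{k=2}^{\lfloor n/2\rfloor}\Zz/k\Zz,
\qquad
K_1(C^*_\lambda(\Br_n))\cong\Zz\oplus\bigoplus_{k=2}^{\lfloor n/2\rfloor-1}\Zz/k\Zz
$$
(see Theorem~\ref{thm:braid}). There is a similar formula in type $\ty B_n$ (see Theorem~\ref{thm:typeB}). These formulas remove the remaining coincidences, and they give the K-theory of the purely infinite simple piece (see Corollary~\ref{cor:Q}). They also allow us to show that $C^*_\lambda(G)$ alone determines the type within the families $\ty A$, $\ty B$, $\ty D$ and $\ty I_2$ (see Theorem~\ref{thm:groups}). The topological input is the stable splitting of configuration spaces \cite{BP,CMM} and the homology of $\Omega^2S^3$ \cite{Coh}. The mod $p$ part of our argument is the one behind the computation of the Morava K-theory of $\Omega^2S^3$ \cite{Yam,Rav}, and $p$-local K-theory of loop spaces of spheres has been studied in \cite{Lan}. We pass to the integral groups by a counting argument.

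Let us also say what is not proved here. We establish no new case of the Baum-Connes conjecture. We do not compute the K-groups in type $\ty D$ or in the exceptional types. Finally, the rigidity theorem for group C*-algebras, unlike the one for semigroup C*-algebras, is limited to irreducible groups in the infinite families.

\section{Preliminaries}

\subsection{Monoids and groups}

\subsubsection{Artin-Tits monoids of finite type}
\label{sss:AT}

Let $(W,S)$ be a Coxeter system with $S$ finite and non-empty, and let $(m_{st})$ be its Coxeter matrix. The Artin-Tits monoid $P$ and the Artin-Tits group $G$ are generated by $S$, subject to the relations $sts\dotsm=tst\dotsm$ with $m_{st}<\infty$ factors on each side. We call $|S|$ the rank. The monoid is irreducible if the Coxeter diagram is connected, and of finite type if $W$ is finite. By \cite{BS}, $P$ is cancellative, and $\bigcap_{s\in S}sP\neq\emptyset$ if and only if $P$ is of finite type.

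Unless stated otherwise, $P$ will be of finite type. We need the following facts from \cite{BS,Del}. The monoid $P$ embeds into $G$, and setting $g\leq h$ if $g^{-1}h\in P$ makes $G$ a lattice. For $I\subseteq S$, let $\Delta_I\in P$ be the element given by a reduced word for the longest element of $W_I$. Then
$$
\bigcap_{s\in I}sP=\Delta_IP\qquad\text{and}\qquad\bigcap_{s\in I}Ps=P\Delta_I .
$$
Conjugation by $\Delta=\Delta_S$ permutes $S$, and $G=\bigcup_k\Delta^{-k}P$. The space of regular orbits of the complexified reflection representation is a classifying space $BG$, and it has the homotopy type of a finite complex. If $P$ is irreducible, then the centre of $G$ is infinite cyclic. It is generated by $z=\Delta^2$ in types $\ty A_n$ ($n\geq2$), $\ty D_n$ ($n$ odd), $\ty E_6$ and $\ty I_2(m)$ ($m$ odd), and by $z=\Delta$ in all other types.

\subsubsection{Reflections of full support}

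The abelianization $G_\ab$ is free abelian on the conjugacy classes of reflections in $W$. We write $[g]\in G_\ab$ for the image of $g\in G$, and $[t]$ for the basis element given by a reflection $t$. A reduced word $s_1\dotsm s_l$ for the longest element of $W_I$ lists the reflections of $W_I$, without repetition, as $s_1\dotsm s_{i-1}s_is_{i-1}\dotsm s_1$. Hence
\begin{equation}
\label{e:Delta}
[\Delta_I]=\sum_{t\in W_I\text{ reflection}}[t].
\end{equation}
The support of $t$ is the smallest $I$ with $t\in W_I$. It is connected. Let $\varepsilon\in G_\ab$ be the sum of the $[t]$ over all reflections $t$ with support $S$. The number of these reflections is well known, see \cite{Cha}.

\begin{lemma}
\label{lem:table}
Let $P$ be irreducible of rank at least two. Then $\varepsilon=fv$ and $[z]=dv$ for a primitive vector $v\in G_\ab$ and the following integers $f$ and $d$:
$$
\begin{array}{c|c|c|c|c|c|c}
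 & \ty A_n & \ty B_n & \ty D_n,\ n\text{ even} & \ty D_n,\ n\text{ odd} & \ty I_2(m),\ m\text{ odd} & \ty I_2(2k)\\ \hline
f & 1 & 1 & n-2 & n-2 & m-2 & k-1\\
d & n(n+1) & n & n(n-1) & 2n(n-1) & 2m & k
\end{array}
$$
$$
\begin{array}{c|c|c|c|c|c|c}
 & \ty E_6 & \ty E_7 & \ty E_8 & \ty F_4 & \ty H_3 & \ty H_4\\ \hline
f & 7 & 16 & 44 & 5 & 8 & 42\\
d & 72 & 63 & 120 & 12 & 15 & 60
\end{array}
$$
Two different diagrams give the same pair $(f,d)$ only if they are $\ty A_n$ and $\ty B_{n(n+1)}$ for some $n\geq2$.
\end{lemma}

\begin{proof}
In the usual coordinates, the positive roots of full support are $e_1-e_{n+1}$ in type $\ty A_n$, the roots $e_1$ and $e_1+e_j$ ($2\leq j\leq n$) in type $\ty B_n$, and the roots $e_1+e_j$ ($2\leq j\leq n-1$) in type $\ty D_n$. In type $\ty I_2(m)$, all but two reflections have full support. In the other types, we subtract from the number of all reflections the contributions of the proper connected subdiagrams, starting with those of type $\ty A$:
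\begin{align*}
\ty E_6&:\ 36-21-2-3-3=7, & \ty F_4&:\ 24-6-2-3-3=10,\\
\ty E_7&:\ 63-28-2-3-3-4-7=16, & \ty H_3&:\ 15-4-3=8,\\
\ty E_8&:\ 120-36-2-3-3-4-5-7-16=44, & \ty H_4&:\ 60-7-3-8=42.
\end{align*}
If $G_\ab=\Zz$, this gives $f$, and $d$ is the length of $z$, which is read off from \eqref{e:Delta}. Otherwise $G_\ab=\Zz^2$ and $z=\Delta$. In type $\ty B_n$ we have $\varepsilon=(1,n-1)$ and $[z]=(n,n(n-1))$. In types $\ty F_4$ and $\ty I_2(2k)$, the symmetry of the diagram exchanges the two classes of reflections, so that $v=(1,1)$.

As $\ty I_2(3)=\ty A_2$, $\ty I_2(4)=\ty B_2$ and $\ty D_3=\ty A_3$, the value $f=1$ only occurs in types $\ty A$ and $\ty B$. For $f\geq2$, the infinite families contribute the distinct values $d=f+1$ and $d=(f+1)(f+2)$ if $f$ is even, and the distinct values $d=f+1$, $2f+4$ and $2(f+1)(f+2)$ if $f$ is odd. The six exceptional pairs are distinct and not of this form.
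\end{proof}

\subsubsection{Finite conjugacy classes}

We write $u_g$ for the canonical unitaries in group C*-algebras and crossed products. The next lemma is known, but its proof is short.

\begin{lemma}
\label{lem:centre}
If $P$ is irreducible, then the centre of $C^*_\lambda(G)$ is $C^*(u_z)\cong C(\Tz)$.
\end{lemma}

\begin{proof}
The Fourier coefficients of a central element are square summable and constant on conjugacy classes. So it suffices to show that every $g\in G$ with finite conjugacy class is central.

Let $s,t\in S$ with $m_{st}\geq3$. We first claim that
\begin{equation}
\label{e:cancel}
x\in P,\quad j\geq1,\quad xs^j\in Pt\qquad\Longrightarrow\qquad x\in Pst.
\end{equation}
Indeed, $xs^j\in Ps\cap Pt=P\Delta_{\{s,t\}}\subseteq Psts$. Thus $xs^{j-1}\in Pst\subseteq Pt$, and we can proceed inductively.

Choose $N\geq2$ such that $g$ commutes with $s^N$ for all $s\in S$, and write $g=\Delta^kp$ with $p\in P\setminus P\Delta$. The set $R=\{s\in S: p\in Ps\}$ is a proper subset of $S$. If it is not empty, there are $t\in R$ and $s\notin R$ with $m_{st}\geq3$. Then
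$$
pt^Ns^N=(\Delta^{-k}t^Ns^N\Delta^k)\,p\in Pp\subseteq Pt .
$$
By \eqref{e:cancel}, we get $pt^N\in Pst$, that is, $pt^{N-1}\in Ps$. Applying \eqref{e:cancel} with $s$ and $t$ exchanged gives $p\in Pts$, which contradicts $s\notin R$. Hence $g=\Delta^k$. Conjugation by $g$ permutes $S$ and fixes every $s^N$, so it fixes every $s$.
\end{proof}

\subsection{Semigroup C*-algebras}

We write $\lambda(p)$ for the isometry $\delta_x\mapsto\delta_{px}$ of $\ell^2P$, and $\cT=C^*_\lambda(P)$ for the C*-algebra generated by these isometries. Ideals are closed and two-sided. Stable isomorphism means isomorphism after tensoring with $\Kz=\cK(\ell^2\Nz)$; for separable algebras this is the same as Morita equivalence.

\subsubsection{Description as crossed products}

Let $X\subseteq\{0,1\}^G$ be the space of non-empty subsets of $G$ which are hereditary and directed for $\leq$. It is locally compact, and $G$ acts on it by left translation. The sets $Z(g)=\{x\in X:g\in x\}$ are compact open and satisfy $Z(g)\cap Z(h)=Z(g\vee h)$. We identify $g\in G$ with $\{h:h\leq g\}$. Then $G$ is dense in $X$, and it is open because
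\begin{equation}
\label{e:point}
\{g\}=Z(g)\setminus\bigcup_{s\in S}Z(gs).
\end{equation}
The whole group is a fixed point of $X$, denoted by $\infty$.

Intersection with $P$ identifies $\Omega=Z(1)$ with the character space of \cite[\S~2.2, \S~4.2]{LOS}. Since $\Omega$ meets every orbit, the groupoid model given there shows that $\cT$ is the full corner $1_\Omega(C_0(X)\rtimes_rG)1_\Omega$, with $\lambda(p)=u_p1_\Omega$ (see also \cite{CEL}).

\subsubsection{Distinguished ideals}
\label{sss:ideals}

The group $G$ is linear \cite{CW,Dig}, hence exact and coarsely embeddable into Hilbert space \cite{GHW}. Given a locally compact $G$-space $Y$ and an open invariant subset $U$, we write $I(U)=C_0(U)\rtimes_rG$ for the corresponding ideal of $C_0(Y)\rtimes_rG$.

\begin{lemma}
\label{lem:ann}
The annihilator of $I(U)$ is $I(Y\setminus\overline U)$. In particular, $I(U)$ is essential if $U$ is dense.
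\end{lemma}

\begin{proof}
Clearly $I(Y\setminus\overline U)$ annihilates $I(U)$. Conversely, let $b$ annihilate $I(U)$, and let $E$ be the canonical conditional expectation. Then $E(b^*b)$ vanishes on $U$, hence on $\overline U$. The expectation of $C_0(\overline U)\rtimes_rG$ is faithful, so $b$ maps to zero in this quotient. By exactness, $b\in I(Y\setminus\overline U)$.
\end{proof}

The ideals $I(G)$ and $I(X\setminus\{\infty\})$ correspond to ideals $\cK=\cK(\ell^2P)$ and $\cJ$ of $\cT$, and we have an exact sequence
\begin{equation}
\label{e:ext}
0\to\cJ\to\cT\xrightarrow{\ \pi\ }C^*_\lambda(G)\to0,\qquad\pi(\lambda(p))=u_p .
\end{equation}
Being simple and essential, $\cK$ is the only minimal ideal of $\cT$.

Suppose that $P$ is irreducible of rank at least two. Then $\cQ=\cJ/\cK$ is purely infinite simple by \cite[\S~4]{LOS} (see also \cite[Theorem~C]{Li23}). In particular, $X\setminus(G\cup\{\infty\})$ is not empty. This set is dense in $X\setminus G$, since $z^kx\to\infty$ for every $x\in X$. Thus $\cQ$ is essential in $\cT/\cK$, and it is the only minimal ideal of $\cT/\cK$.

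\subsubsection{The $\gamma$-element}
\label{sss:gamma}

Since $G$ embeds coarsely into Hilbert space, it has a $\gamma$-element \cite{Tu}. We use it in the following form (see also \cite[Chapter~3]{CELY}). For every separable $G$-algebra $A$, there is an idempotent endomorphism $\gamma$ of $K_*(A\rtimes_rG)$ which commutes with the maps induced by elements of $KK^G$. The Baum-Connes assembly map is an isomorphism from $K^{\rm top}_*(G;A)$ onto the range of $\gamma$.

The idempotent $\gamma$ also commutes with the boundary maps of equivariant extensions. Indeed, as $G$ is exact, these are expressed by equivariant homomorphisms involving a mapping cone. Hence $\gamma$ acts on the six-term sequence of \eqref{e:ext}. We denote its ranges by $K^\gamma_*$. They form an exact sequence again.

\section{K-theory for braid groups}

Let $\Conf_n(M)$ be the space of $n$-element subsets of $M$. Then $\Conf_n(\Cz)$ is a classifying space for $\Br_n$, the group of type $\ty A_{n-1}$. Similarly, $\Conf_n(\Cz^\times)$ is a classifying space for the group of type $\ty B_n$, which is a subgroup of $\Br_{n+1}$. Braid groups satisfy the Baum-Connes conjecture with coefficients \cite{Sch}, and so do their subgroups \cite{CE}. In both cases we therefore have $K_*(C^*_\lambda(G))\cong K_*(BG)$.

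\subsection{Stable summands of configuration spaces}

Snaith's splitting \cite{Sna} writes the suspension spectrum of $(\Omega^2S^3)_+$ as a wedge of finite spectra $M_k$, $k\geq0$, where $M_0=S^0$ and $M_1=S^1$. Fix a prime $p$. We use the following two results.

\begin{enumerate}
\item[(a)] Localized at $p$, the suspension spectrum of $\Conf_n(\Cz)_+$ is equivalent to $\bigvee_{0\leq k\leq n/2}M_k$. See \cite{BP,CMM,CCMM}.
\item[(b)] The algebra $H=H_*(\Omega^2S^3;\Fz_p)$ has generators $x_i$ ($i\geq0$) of degree $2p^i-1$ and $y_i$ ($i\geq1$) of degree $2p^i-2$. The monomials in which every $x_i$ occurs at most once form a basis. (For $p=2$, we have $y_i=x_{i-1}^2$.) If $x_i$ and $y_i$ are given weight $p^i$, then $H_*(M_k;\Fz_p)$ is the part of weight $k$. The Bockstein $\beta$ and the Milnor operation $q_1$ of degree $2p-1$ act as derivations which vanish on all $y_i$ and on $x_0$, and
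$$
\beta x_i=y_i\quad(i\geq1),\qquad q_1x_1=0,\qquad q_1x_i=\pm y_{i-1}^{\,p}\quad(i\geq2).
$$
See \cite{Coh,Yam,Rav}.
\end{enumerate}

The formula for $q_1=\pm(P^1_*\beta-\beta P^1_*)$ comes from the Nishida relations, which give $P^1_*x_i=0$ and $P^1_*y_i=-y_{i-1}^{\,p}$ for $i\geq2$. Here $P^1$ stands for $Sq^2$ if $p=2$. Let $\nu_p$ denote the $p$-adic valuation.

\begin{lemma}
\label{lem:homology}
Let $k\geq2$. The groups $H_j(M_k;\Zz)$ are finite, and their $p$-primary parts are elementary abelian. If $h_j$ denotes the dimension of the $p$-primary part, then $\sum_j(-1)^jh_j=\nu_p(k)-\nu_p(k-1)$.
\end{lemma}

\begin{proof}
By (b), $(H,\beta)$ is a Koszul complex, and its homology is spanned by $1$ and $x_0$. So it is acyclic in weight $k\geq 2$, which gives the first claim. The Poincar\'e polynomial of $H_*(M_k;\Fz_p)$ is therefore $(1+t)\sum_jh_jt^j$, and its derivative at $t=-1$ is $\sum_j(-1)^jh_j$. On the other hand, this polynomial is the coefficient of $w^k$ in
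$$
F(t,w)=(1+tw)\prod_{i\geq1}\frac{1+t^{2p^i-1}w^{p^i}}{1-t^{2p^i-2}w^{p^i}} .
$$
At $t=-1$, the $i$-th fraction has value $1$, and its derivative with respect to $t$ is
$$
\big((2p^i-1)-(2p^i-2)\big)\frac{w^{p^i}}{1-w^{p^i}}=\frac{w^{p^i}}{1-w^{p^i}} .
$$
The sum of these derivatives is $\sum_{m\geq1}\nu_p(m)w^m$. Hence $\partial_tF(-1,w)=w+(1-w)\sum_{m\geq1}\nu_p(m)w^m$, and the claim follows by comparing coefficients.
\end{proof}

\begin{lemma}
\label{lem:KM}
For $k\geq2$, we have $K_0(M_k)\cong\Zz/k\Zz$ and $K_1(M_k)\cong\Zz/(k-1)\Zz$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:homology} and the Atiyah-Hirzebruch spectral sequence, both groups are finite. Let $p^{a_0}$ and $p^{a_1}$ be the orders of their $p$-primary parts. All differentials change the parity of the total degree, so they preserve the ratio between the orders of the even and the odd part. Thus
\begin{equation}
\label{e:orders}
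a_0-a_1=\nu_p(k)-\nu_p(k-1).
\end{equation}

Now consider the spectral sequence for K-homology with coefficients in $\Zz/p\Zz$. Its first possible differential is $d^{2p-1}$, which is a non-zero multiple of $q_1$. By (b), $(H,q_1)$ is again a Koszul complex. A basis of its homology is given by the monomials
$$
x_0^{c_0}x_1^{c_1}\prod_{i\geq1}y_i^{b_i},\qquad c_0,c_1\in\{0,1\},\quad0\leq b_i<p .
$$
Such a monomial has even degree if and only if $c_0=c_1$. In that case its weight determines it: the residue modulo $p$ gives $c_0$, and then the $b_i$ are the digits of a $p$-adic expansion. It follows that $K_0(M_k;\Zz/p\Zz)$ has at most $p$ elements.

By the universal coefficient sequence, the order of this group is $p^r$, where $r$ is the number of cyclic summands in the $p$-primary part of $K_0(M_k)\oplus K_1(M_k)$. So this $p$-primary part is cyclic, and in particular $a_0=0$ or $a_1=0$. Since also $\nu_p(k)=0$ or $\nu_p(k-1)=0$, equation \eqref{e:orders} gives $a_0=\nu_p(k)$ and $a_1=\nu_p(k-1)$. This holds for every $p$.
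\end{proof}

\subsection{Types $\ty A$ and $\ty B$}

A finitely generated abelian group is determined by its localizations. Combining (a) with Lemma~\ref{lem:KM}, we obtain

\begin{theorem}
\label{thm:braid}
For all $n\geq2$, we have
$$
K_0(C^*_\lambda(\Br_n))\cong\Zz\oplus\bigoplus_{k=2}^{\lfloor n/2\rfloor}\Zz/k\Zz
\qquad\text{and}\qquad
K_1(C^*_\lambda(\Br_n))\cong\Zz\oplus\bigoplus_{k=2}^{\lfloor n/2\rfloor-1}\Zz/k\Zz .
$$
\end{theorem}

Type $\ty B$ reduces to type $\ty A$, as it does in homology \cite{Gor}.

\begin{theorem}
\label{thm:typeB}
If $G$ is of type $\ty B_n$, $n\geq2$, then
$$
K_0(C^*_\lambda(G))\cong\Zz^n\oplus\bigoplus_{k=2}^{\lfloor n/2\rfloor}(\Zz/k\Zz)^{\max(n-2k,1)}
\qquad\text{and}\qquad
K_1(C^*_\lambda(G))\cong\Zz^n\oplus\bigoplus_{k=2}^{\lfloor n/2\rfloor}(\Zz/k\Zz)^{n-2k}.
$$
\end{theorem}

\begin{proof}
View $\Conf_n(\Cz)$ as the space of monic polynomials $h$ of degree $n$ with simple roots. The map $h\mapsto h(0)$ is a submersion. Its zero set is $\Conf_{n-1}(\Cz^\times)$, and the complement of the zero set is $\Conf_n(\Cz^\times)$. Hence
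$$
K_{j+1}(\Conf_n(\Cz),\Conf_n(\Cz^\times))\cong K_{j-1}(\Conf_{n-1}(\Cz^\times)).
$$
An embedding of $\Cz$ into a half-plane which is isotopic to the identity and avoids $0$ gives a right homotopy inverse of the inclusion $\Conf_n(\Cz^\times)\to\Conf_n(\Cz)$. So the long exact sequence of the pair splits, and inductively
$$
K_j(\Conf_n(\Cz^\times))\cong\bigoplus_{i=0}^nK_{j-i}(\Conf_{n-i}(\Cz)).
$$
Each term with $i\leq n-2$ contributes one copy of $\Zz$ in each degree. So do the two remaining terms taken together, as $\Conf_1(\Cz)$ and $\Conf_0(\Cz)$ are contractible. Now fix $2\leq k\leq n/2$ and put $N=n-2k$. By Theorem~\ref{thm:braid}, we get one summand $\Zz/k\Zz$ for each $0\leq i\leq N$ with $i\equiv j$, and one for each $0\leq i\leq N-2$ with $i\not\equiv j$ modulo $2$. Their total number is $\max(N,1)$ for $j=0$ and $N$ for $j=1$.
\end{proof}

\section{The irreducible case}

In this section, $P$ is irreducible of rank at least two, and $f$, $d$, $v$ are as in Lemma~\ref{lem:table}. We do not assume that $G$ satisfies the Baum-Connes conjecture.

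\subsection{Indices of isometries}

Let $\partial:K_1(C^*_\lambda(G))\to K_0(\cJ)$ be the index map of \eqref{e:ext}. The assignment $g\mapsto-\partial[u_g]$ induces a homomorphism $\delta:G_\ab\to K_0(\cJ)$, and
\begin{equation}
\label{e:delta}
\delta([p])=[1-\lambda(p)\lambda(p)^*]\qquad\text{for }p\in P .
\end{equation}
The first part of the next lemma is the argument of \cite{CEL}, stopped before the Baum-Connes conjecture is used.

\begin{lemma}
\label{lem:rho}
\begin{enumerate}
\item[(i)] We have $K_0^\gamma(\cT)=\Zz[1]$ and $K_1^\gamma(\cT)=0$, and $\partial$ restricts to an isomorphism $K_1^\gamma(C^*_\lambda(G))\cong K_0^\gamma(\cJ)$.
\item[(ii)] There is a homomorphism $\rho_0:K_1(C^*_\lambda(G))\to G_\ab$ with $\rho_0[u_g]=[g]$ for all $g\in G$.
\item[(iii)] There is a homomorphism $\rho:K_0(\cJ)\to G_\ab$ with $\rho\circ\gamma=\rho$ and $\rho\circ\delta=\mathrm{id}$.
\end{enumerate}
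\end{lemma}

\begin{proof}
(i): The functions $1_{Z(g)}$ are closed under products, separate points and have no common zero. So they span $C_c(X,\Zz)=K_0(C_0(X))$. They are linearly independent, as one sees by evaluating a relation at a minimal $g$ occurring in it. Moreover $K_1(C_0(X))=0$. Hence the equivariant homomorphism
$$
c_0(G)\to C_0(X)\otimes\cK(\ell^2G),\qquad1_{\{g\}}\mapsto1_{Z(g)}\otimes e_{g,g},
$$
defines an element of $KK^G(c_0(G),C_0(X))$ which induces an isomorphism on the K-theory of the coefficient algebras. By induction over the cells of a finite model of $BG$, it induces an isomorphism on $K^{\rm top}_*(G;-)$. The assembly map for $c_0(G)$ is bijective, $c_0(G)\rtimes_rG\cong\cK(\ell^2G)$, and $[1_{\{1\}}]$ is sent to $[1_\Omega]$. This computes $K^\gamma_*(\cT)$.

The canonical trace shows that $\pi_*[1]$ has infinite order, so $\pi_*$ is injective on $K^\gamma_0(\cT)$. The claim about $\partial$ now follows from exactness.

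(ii): The assembly map identifies $K_1(BG)$ with $K^\gamma_1(C^*_\lambda(G))$. By naturality for cyclic subgroups, it sends the class of a loop $g$ to $[u_g]$, up to a universal sign. A basis of $\mathrm{Hom}(G_\ab,\Zz)$ gives maps $BG\to\Tz$, and hence a homomorphism $K_1(BG)\to G_\ab$ which sends the class of the loop $g$ to $[g]$. Compose it with $\gamma$ and the inverse of the assembly map, and adjust the sign.

(iii): Put $\rho=-\rho_0\circ\partial^{-1}\circ\gamma$, where $\partial^{-1}$ is the inverse of the isomorphism in (i). We have just seen that $[u_g]$ is fixed by $\gamma$, so $\rho\circ\delta=\mathrm{id}$.
\end{proof}

Let $e\in K_0(\cJ)$ be the class of a rank one projection in $\cK$.

\begin{lemma}
\label{lem:e}
We have $e=(-1)^{|S|+1}\delta(\varepsilon)$.
\end{lemma}

\begin{proof}
By \eqref{e:point} and $\sum_{I\subseteq S}(-1)^{|I|}=0$, we have
$$
1_{\{1\}}=\prod_{s\in S}(1_\Omega-1_{Z(s)})=\sum_{I\subseteq S}(-1)^{|I|}1_{Z(\Delta_I)}=\sum_{I\subseteq S}(-1)^{|I|+1}(1_\Omega-1_{Z(\Delta_I)}).
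$$
All terms of the last sum lie in $C_c(\Omega\setminus\{\infty\},\Zz)$, so this identity passes to $K_0(\cJ)$. By \eqref{e:delta}, it says that $e=\sum_I(-1)^{|I|+1}\delta([\Delta_I])$. Now insert \eqref{e:Delta}. A reflection with support $I_0$ gets the coefficient $\sum_{I\supseteq I_0}(-1)^{|I|+1}$. This is $(-1)^{|S|+1}$ if $I_0=S$, and $0$ otherwise.
\end{proof}

\subsection{The index of the centre}

A stable isomorphism need not preserve the class of the unit, so we cannot use $\delta([z])$ directly. Instead, we let the centre act on all of $K_0$. A central unitary $c$ in a unital C*-algebra $C$ defines a homomorphism
$$
\mu_c:K_0(C)\to K_1(C),\qquad[q]\mapsto[cq+1-q].
$$
It only depends on the homotopy class of $c$ among central unitaries, and $\mu_{c^*}=-\mu_c$.

\begin{definition}
We set $\theta=-\partial\circ\mu_{u_z}\circ\pi_*:K_0(\cT)\to K_0(\cJ)$.
\end{definition}

Note that $\theta[1]=\delta([z])$.

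\begin{lemma}
\label{lem:theta}
The map $\theta$ commutes with $\gamma$, and $\rho(\theta(K_0(\cT)))=\Zz[z]$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the action of $G$ on $C_0(X)$. As $z$ is central, $\alpha_z$ is equivariant. As $\infty$ is fixed, $a-\alpha_z(a)\in C_0(X\setminus\{\infty\})$ for all $a\in C_0(X)$. Thus $(\mathrm{id},\alpha_z)$ is an equivariant quasi-homomorphism and defines a class $\xi\in KK^G(C_0(X),C_0(X\setminus\{\infty\}))$. For the first claim, it suffices to show that $\xi$ induces $\theta$.

Write $I=I(X\setminus\{\infty\})$. On the crossed product, $\alpha_z$ induces $\mathrm{Ad}\,u_z$. Let $q\in M_n(\cT)$ be a projection, and put $q'=u_zqu_z^*$. Then $\xi$ sends $[q]$ to the difference class of $(q,q')$ in $K_0(I)$, which is the index of the Fredholm operator $q'q:qI^n\to q'I^n$. Composition with the unitary $u_z^*:q'I^n\to qI^n$ does not change the index, and it turns this operator into $qu_z^*q=q\lambda(z)^*q$ on $qI^n$. The index of the latter is
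$$
\partial[u_z^*\pi(q)+1-\pi(q)]=\theta[q],
$$
as required. Finally, Lemma~\ref{lem:rho} gives $\rho\theta=\rho\gamma\theta=\rho\theta\gamma$. The range of this map is $\Zz\,\rho\theta[1]=\Zz[z]$.
\end{proof}

\begin{proposition}
\label{prop:invariants}
\begin{enumerate}
\item[(i)] The integer $f$ is the largest integer by which $e$ is divisible in $K_0(\cJ)$.
\item[(ii)] The integer $d$ is the smallest positive integer for which there is $x\in K_0(\cJ)$ with $fx=e$ and $dx\in\theta(K_0(\cT))$.
\item[(iii)] The pair $(f,d)$ only depends on the stable isomorphism class of $\cT$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma=(-1)^{|S|+1}$ and $x_0=\sigma\delta(v)$. Then $fx_0=e$ by Lemma~\ref{lem:e}, and $dx_0=\sigma\theta[1]$. If $f'x=e$, then $f'\rho(x)=\sigma fv$, so that $f'$ divides $f$ because $v$ is primitive. This shows (i). If $fx=e$, then $\rho(x)=\sigma v$. If moreover $d'x$ lies in the range of $\theta$, then $d'v\in\Zz dv$ by Lemma~\ref{lem:theta}, so that $d$ divides $d'$. This shows (ii).

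For (iii), let $\Phi:\cT\otimes\Kz\to\cT'\otimes\Kz$ be an isomorphism, where primes refer to a second irreducible monoid of finite type and rank at least two. The descriptions by minimal ideals in \S~\ref{sss:ideals} show that $\Phi$ maps $\cK\otimes\Kz$ onto $\cK'\otimes\Kz$ and $\cJ\otimes\Kz$ onto $\cJ'\otimes\Kz$. It preserves minimal projections, so $\Phi_*e=e'$.

Furthermore, $\Phi$ induces an isomorphism $C^*_\lambda(G)\otimes\Kz\cong C^*_\lambda(G')\otimes\Kz$, and hence an isomorphism between the centres of the multiplier algebras. By Lemma~\ref{lem:centre}, these centres are $C^*(u_z)$ and $C^*(u_{z'})$. A homeomorphism of the circle has degree $\pm1$. So the image of $u_z$ is homotopic, through central unitaries, to $u_{z'}$ or to $u_{z'}^*$. Naturality of the index map now gives $\Phi_*\theta=\pm\theta'\Phi_*$. Thus $\Phi$ preserves all the data appearing in (i) and (ii).
\end{proof}

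\begin{theorem}
\label{thm:irred}
Let $P$ and $P'$ be irreducible Artin-Tits monoids of finite type and rank at least two. If $C^*_\lambda(P)$ and $C^*_\lambda(P')$ are stably isomorphic, then $P$ and $P'$ have the same Coxeter diagram.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:invariants} and Lemma~\ref{lem:table}, we only have to exclude that the types are $\ty A_n$ and $\ty B_{n(n+1)}$. We saw in the previous proof that $C^*_\lambda(G)$ and $C^*_\lambda(G')$ are stably isomorphic. But by Theorems~\ref{thm:braid} and \ref{thm:typeB}, their $K_1$-groups would have ranks $1$ and $n(n+1)$.
\end{proof}

The same lemmas give information about the simple subquotient $\cQ$.

\begin{corollary}
\label{cor:Q}
The group $K_0(\cQ)$ always has a direct summand $\Zz/f\Zz$. If $G$ satisfies the Baum-Connes conjecture with coefficients, and $g\in G$ satisfies $[g]=\varepsilon$, then
$$
K_0(\cQ)\cong K_1(C^*_\lambda(G))/\Zz[u_g]\qquad\text{and}\qquad K_1(\cQ)\cong K_0(C^*_\lambda(G))/\Zz[1].
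$$
In particular, for the braid monoid on $n\geq3$ strands,
$$
K_0(\cQ)\cong\bigoplus_{k=2}^{\lfloor n/2\rfloor-1}\Zz/k\Zz\qquad\text{and}\qquad K_1(\cQ)\cong\bigoplus_{k=2}^{\lfloor n/2\rfloor}\Zz/k\Zz .
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rho}~(iii), $\delta(v)$ generates an infinite cyclic direct summand of $K_0(\cJ)$, and $e=\pm f\delta(v)$. So the six-term sequence of $0\to\cK\to\cJ\to\cQ\to0$ gives $K_0(\cQ)\cong K_0(\cJ)/\Zz e$ and $K_1(\cQ)\cong K_1(\cJ)$. This proves the first claim.

Under the Baum-Connes conjecture, $\gamma$ is the identity. Then Lemma~\ref{lem:rho}~(i) and the six-term sequence of \eqref{e:ext} give $K_0(\cJ)\cong K_1(C^*_\lambda(G))$ and $K_1(\cJ)\cong K_0(C^*_\lambda(G))/\Zz[1]$. Note that $[1]$ corresponds to the class of a point in $K_0(BG)$, so it generates a direct summand. For braids we have $f=1$, and Theorem~\ref{thm:braid} applies.
\end{proof}

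\section{The reducible case}

Now let $P=P_1\times\dotsb\times P_l\times\Nz^r$, where $l,r\geq0$ and the $P_i$ are irreducible of finite type and rank at least two. For $l<i\leq l+r$, let $P_i$ denote the factors $\Nz$. Objects attached to $P_i$ carry the index $i$.

\begin{proposition}
\label{prop:factors}
The Morita equivalence class of $C^*_\lambda(P)$ determines $r$, $l$, and the Morita equivalence classes of $C^*_\lambda(P_1),\dotsc,C^*_\lambda(P_l)$ up to permutation.
\end{proposition}

\begin{proof}
A Morita equivalence induces an isomorphism between the lattices of ideals, under which corresponding ideals are Morita equivalent. So it suffices to find the required data in the lattice of ideals of $A=C_0(X)\rtimes_rG$.

A non-empty hereditary directed subset of a product of lattices is a product of such subsets. Hence $X=\prod_iX_i$. The only minimal ideal of $A$ is $I(G)$, and $B=A/I(G)$ is the crossed product of $Y=X\setminus G$. Put $Y_i=X_i\setminus G_i$ and
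$$
V_i=Y_i\times\prod_{j\neq i}G_j,\qquad
U_i=\begin{cases}(Y_i\setminus\{\infty\})\times\prod_{j\neq i}G_j&\text{if }i\leq l,\\ V_i&\text{if }i>l.\end{cases}
$$
The $U_i$ are pairwise disjoint open invariant subsets of $Y$. By \S~\ref{sss:ideals}, the closure of $U_i$ is $Y_i\times\prod_{j\neq i}X_j$. These closures cover $Y$, so that $\bigoplus_iI(U_i)$ is an essential ideal of $B$ by Lemma~\ref{lem:ann}. Every minimal ideal of $B$ is therefore contained in some $I(U_i)$.

For $i\leq l$, the ideal $I(U_i)$ is Morita equivalent to $\cQ_i$, hence simple. For $i>l$, it is Morita equivalent to $C(\Tz)$, which has no minimal ideals. So the minimal ideals of $B$ are exactly $I(U_1),\dotsc,I(U_l)$. In particular, $l$ is determined.

Let $i\leq l$. We claim that the interior of $\overline{U_i}$ in $Y$ is $V_i$. The set $V_i$ is open. A point of $\overline{U_i}\setminus V_i$ has a coordinate in $Y_j$ for some $j\neq i$. Approximating its $i$-th coordinate by elements of $G_i$, we see that it is a limit of points in $Y\setminus\overline{U_i}$. This proves the claim. By Lemma~\ref{lem:ann}, the double annihilator of $I(U_i)$ in $B$ is $I(V_i)$. Its preimage in $A$ is
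$$
I\Big(X_i\times\prod_{j\neq i}G_j\Big)\cong(C_0(X_i)\rtimes_rG_i)\otimes\cK\Big(\ell^2\prod_{j\neq i}G_j\Big),
$$
which is Morita equivalent to $C^*_\lambda(P_i)$.

Finally, again by Lemma~\ref{lem:ann}, the preimage in $A$ of the annihilator of $\bigoplus_{i\leq l}I(U_i)$ is the ideal given by $\prod_{i\leq l}G_i\times\prod_{i>l}X_i$. It is Morita equivalent to the $r$-th tensor power of the classical Toeplitz algebra $C^*_\lambda(\Nz)$. The primitive ideal space of this power is $\mathrm{Prim}(C^*_\lambda(\Nz))^r$, in which the longest chains have $r+1$ elements. So $r$ is determined as well.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $P$ be an Artin-Tits monoid of finite type, and let $P'$ be any finitely generated Artin-Tits monoid. The following are equivalent:
\begin{enumerate}
\item[(i)] $P$ and $P'$ have the same Coxeter diagram;
\item[(ii)] $P\cong P'$;
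\item[(iii)] $C^*_\lambda(P)\cong C^*_\lambda(P')$;
\item[(iv)] $C^*_\lambda(P)$ and $C^*_\lambda(P')$ are stably isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (iv) $\Rightarrow$ (i) needs a proof. Suppose that $P'$ is not of finite type. Then its generators have no common right multiple, so there are $p,q\in P'$ with $pP'\cap qP'=\emptyset$. The isometries $\lambda(p)$ and $\lambda(q)$ have orthogonal ranges. Hence every non-zero quotient of $C^*_\lambda(P')\otimes\Kz$ contains an infinite projection. This is impossible, because $C^*_\lambda(G)\otimes\Kz$ is such a quotient and $C^*_\lambda(G)$ has a faithful trace.

So $P'$ is of finite type. By Proposition~\ref{prop:factors}, $P$ and $P'$ have the same number of factors $\Nz$, and their other irreducible factors can be matched in such a way that the C*-algebras are stably isomorphic. Now apply Theorem~\ref{thm:irred}.
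\end{proof}

\section{Group C*-algebras and examples}

\subsection{Rigidity in the infinite families}

The class $e$ is not visible in $C^*_\lambda(G)$. In the infinite families, the torsion in K-theory can take its place. We need some information about type $\ty D$. The fibration in the following proof is classical, see \cite{PV}.

\begin{lemma}
\label{lem:D}
Let $G$ be of type $\ty D_k$, $k\geq4$. Then $G$ satisfies the Baum-Connes conjecture with coefficients, and $K_*(C^*_\lambda(\Br_k))$ is a direct summand of $K_*(C^*_\lambda(G))$. If $k$ is odd, these two groups become isomorphic after inverting $2$.
\end{lemma}

\begin{proof}
Sending a point $(a_1,\dotsc,a_k)$ to the polynomial $h(x)=\prod_i(x+a_i^2)$ and the number $b=\prod_ia_i$ identifies the space of regular orbits with $\{(h,b):h\in\Conf_k(\Cz),\ h(0)=b^2\}$. Translating the variable, we identify its product with $\Cz$ with
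$$
E=\{(h,x,y):h\in\Conf_k(\Cz),\ y^2=h(x)\}.
$$
This is a fibre bundle over $\Conf_k(\Cz)$ whose fibre $\Sigma$ is a connected open surface. So $G$ is an extension of the torsion-free group $\Br_k$ by a free group, and the first claim follows from \cite{Sch,Oy}.

The bundle has a section. Take for $x$ the positive real number $1+\sum_i|r_i|$, where the $r_i$ are the roots of $h$, and put $y=x^{k/2}\prod_i(1-r_i/x)^{1/2}$, using principal branches. This gives the second claim.

Multiplying the roots by $e^{2\pi it}$, $0\leq t\leq1$, defines a central element of $\Br_k$. This motion lifts to $(x,y)\mapsto(e^{2\pi it}x,e^{\pi ikt}y)$. For odd $k$, its monodromy is therefore the involution $y\mapsto-y$ of $\Sigma$. The quotient of $\Sigma$ by this involution is contractible, so the involution acts as $-1$ on $N=H_1(\Sigma;\Zz[\frac12])$. Central elements act trivially on group homology, whence $H_*(\Br_k;N)=0$. By the Serre spectral sequence, $E\to\Conf_k(\Cz)$ is an isomorphism on homology with coefficients in $\Zz[\fr12]$, and thus on $K_*(-)\otimes\Zz[\frac12]$.
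\end{proof}

\begin{theorem}
\label{thm:groups}
Let $G$ and $G'$ be irreducible Artin-Tits groups whose types belong to the families $\ty A$, $\ty B$, $\ty D$ and $\ty I_2$. If $C^*_\lambda(G)\cong C^*_\lambda(G')$, then $G$ and $G'$ have the same Coxeter diagram.
\end{theorem}

\begin{proof}
Rank one is characterized by commutativity, so assume that the ranks are at least two. By Lemma~\ref{lem:rho}~(ii), $d$ is the largest integer dividing $[u_z]$ in $K_1(C^*_\lambda(G))$. As in the proof of Proposition~\ref{prop:invariants}, an isomorphism sends $[u_z]$ to $\pm[u_{z'}]$. So $d$ is an invariant of $C^*_\lambda(G)$. So is the rank $\kappa$ of $K_1(C^*_\lambda(G))$, and so is the presence of torsion in $K_0(C^*_\lambda(G))$. These invariants are as follows:
$$
\begin{array}{c|c|c|c||c|c|c|c}
 & \ty I_2(m),\ m\text{ odd} & \ty I_2(2k) & \ty B_3 & \Br_n,\ n\geq4 & \ty D_k,\ k\text{ odd} & \ty D_k,\ k\text{ even} & \ty B_n,\ n\geq4\\ \hline
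\text{torsion} & \text{no} & \text{no} & \text{no} & \text{yes} & \text{yes} & \text{yes} & \text{yes}\\
\kappa & 1 & 2 & 3 & 1 & 1 & 2 & n\\
d & 2m & k & 3 & n(n-1) & 2k(k-1) & k(k-1) & n
\end{array}
$$
Here we use \cite[\S~5.4]{LOS} for the dihedral types, Theorems~\ref{thm:braid} and \ref{thm:typeB}, and Lemma~\ref{lem:D}. For even $k$, we also use that the group of type $\ty D_k$ has Poincar\'e polynomial $1+t+t^{k-1}+t^k$ \cite{Bri}.

It remains to distinguish $\Br_n$ from type $\ty D_k$ when $k\geq5$ is odd and $n(n-1)=2k(k-1)$. This equation has no solution for $k=5,7,9,11$. For $k\geq13$, we have $(k+5)(k+4)<2k(k-1)$, so that $n\geq k+6$. By Theorem~\ref{thm:braid} and Lemma~\ref{lem:D}, the vector space $K_0\otimes\Zz/3\Zz$ has dimension $1+\lfloor n/6\rfloor$ in the first case and $1+\lfloor k/6\rfloor$ in the second. These numbers differ.
\end{proof}

\subsection{Examples}

\begin{example}
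Theorem~\ref{thm:braid} gives the groups $(\Zz\oplus\Zz/2\Zz,\Zz)$ for $\Br_4$, and Theorem~\ref{thm:typeB} gives $(\Zz^3,\Zz^3)$ in type $\ty B_3$. In type $\ty I_2(m)$, Corollary~\ref{cor:Q} gives $K_0(\cQ)\cong\Zz/(m-2)\Zz$ for odd $m$, and $K_0(\cQ)\cong\Zz\oplus\Zz/\frac{m-2}{2}\Zz$ for even $m$. All this agrees with the computations by graph models in \cite[\S~5.4]{LOS}.
\end{example}

\begin{example}
Let $k\geq2$. For the braid monoids on $2k$ and on $2k+1$ strands, the K-groups of $\cT$, $\cJ$, $\cQ$ and $C^*_\lambda(G)$ all agree. The two semigroup C*-algebras are only told apart by the action of the centre, which gives $d=2k(2k-1)$ and $d=2k(2k+1)$.
\end{example}

\begin{example}
In type $\ty E_8$, Corollary~\ref{cor:Q} shows that $K_0(\cQ)$ has a direct summand $\Zz/44\Zz$. In types $\ty E_6$ and $\ty D_9$, we have $f=7$, and both Garside elements have length dividing $72$. The two types are separated because the centre is generated in length $72$ for $\ty E_6$ and in length $144$ for $\ty D_9$.
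\end{example}

\begin{remark}
It is observed at the end of \cite{LOS} that in the examples treated there, $K_0(C^*_\lambda(G))$ and $K_1(C^*_\lambda(G))$ are the sums of the even and of the odd integral homology groups of $G$. For $\Br_n$, this holds if and only if $n\leq7$. Indeed, by (b), the homology of $M_2$ is $\Zz/2\Zz$ in degree $2$, and the homology of $M_3$ is $\Zz/2\Zz$ in degree $3$ and $\Zz/3\Zz$ in degree $4$. This matches Lemma~\ref{lem:KM}. For $n\geq8$, the group $K_0(C^*_\lambda(\Br_n))$ has an element of order $4$, whereas the homology of $\Br_n$ has none by Lemma~\ref{lem:homology}.
\end{remark}

\end{document}
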